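\documentclass[a4paper,12pt,preprint,amsmath,nofootinbib]{revtex4}
\usepackage{amssymb}
\usepackage{slashed}
\def\ab{\bar\alpha}
\def\bb{\bar\beta}
\def\wz{W^{\pm}Z}

\begin{document}
\title{Threshold Resummation for $\wz$ and $ZZ$ Pair Production at Large Invariant Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the threshold resummation for $\wz$ and $ZZ$ production to pair masses $M$ far above the boson masses $m$, where forward quark exchange generates double logarithms of $M^2/m^2$. We resum these logarithms in the hard function at next-to-leading logarithmic accuracy and obtain its two highest terms at three loops. We then show that the usual threshold factorization holds only for Mellin moments $N\gg M^2/m^2$, and compute in closed form the leading-power term that it misses at NLO. Finally, we sum the double logarithms of $N$ and $M^2/m^2$ jointly, for any ratio of the two, in the non-singlet channel at leading colour. For $\ln N\ll\ln(M^2/m^2)$, the usual formula overestimates the leading mass logarithm by a factor of two at first order and by larger factors beyond.
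\end{abstract}

\maketitle

\section{Introduction}\label{s1}
The high-mass tails of $\wz$ and $ZZ$ production test the electroweak gauge couplings and are backgrounds to searches for heavy resonances. They are also where soft-gluon resummation is expected to matter most.

Wang, Li, Liu and Shao~\cite{Wang} resummed the threshold logarithms for both processes at next-to-next-to-leading logarithmic (NNLL) accuracy, using the Soft-Collinear Effective Theory (SCET) formalism of Ref.~\cite{BNX}, and matched them to NLO. The NNLO cross sections~\cite{NNLO} and the two-loop amplitudes~\cite{GMT} are now known. The resummation has reached NNLO+NNLL for $ZZ$ and $WW$~\cite{Banerjee}, and the leading logarithms at next-to-leading power have been included~\cite{NLP}. These resummations multiply a Drell-Yan soft factor by a hard function with a single hard scale $M$.

For $M\gg m$, however, the bosons are produced mostly at small angles, through an exchanged quark whose virtuality extends down to $m^4/M^2$. The hard function then contains terms $\alpha_s^k\ln^{2k}(M^2/m^2)$ relative to the Born cross section. Moreover, a gluon that is soft compared with $M$ need not be soft compared with the exchanged quark. To our knowledge, neither effect has been included in threshold resummation.

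In this paper we treat both, using three established tools. The first is quark Reggeization~\cite{FS,BF,MSSV}. The second is the factorization of an amplitude into two Sudakov vertices joined by a soft quark, familiar from light-quark loops in Higgs amplitudes~\cite{softq}. The third is the double-logarithmic quark ladder~\cite{GGLF,KL}, which Bartels and Lublinsky~\cite{BL} solved for inclusive $\gamma^*\gamma^*$ scattering. The new results are the resummed hard function in Eq.~(\ref{hard}), the NLO term in Eq.~(\ref{nlo}) and the joint resummation in Eq.~(\ref{joint}). They are derived in Sec.~\ref{s2}. In Sec.~\ref{s3} we expand and check them, and we conclude in Sec.~\ref{s4}.

\section{Factorization and Resummation}\label{s2}
We consider
\begin{equation}
q(p_1)+\bar q'(p_2)\to V(p_3)+Z(p_4)+X,\qquad V=W^\pm,Z,
\end{equation}
with massless quarks. The boson masses $m_1=m_V$ and $m_2=m_Z$ are both of order $m$. With $M^2=(p_3+p_4)^2$, $z=M^2/\hat s$, $\tau=M^2/S$ and the parton luminosity $\mathcal L$,
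\begin{equation}
\frac{d\sigma}{dM^2}=\frac1S\int_\tau^1\frac{dz}{z}\,\mathcal L\Big(\frac\tau z,\mu_f\Big)C(z),\qquad
\tilde C(N)=\int_0^1dz\,z^{N-1}C(z).
\end{equation}
We take $N\gg1$ and $M\gg m$, write $(x)_+=\max(x,0)$, and define
\begin{equation}
L=\ln\frac{M^2}{m_1m_2},\quad n=\ln(Ne^{\gamma_E}),\quad Y=(L-n)_+,\quad
t_0=\frac{m_1^2m_2^2}{M^2},\quad \ab=\frac{\alpha_sC_F}{2\pi}.
\end{equation}
The usual threshold formula~\cite{Wang,BNX} is
\begin{equation}\label{std}
\tilde C_{\rm std}(N)=\mathcal H(M,\mu_f)\,\tilde s(N,\mu_f).
\end{equation}
Here $\mathcal H$ is the $\overline{\rm MS}$-subtracted virtual cross section, integrated over angles, and $\tilde s$ is the Drell-Yan soft function. We set $\mu_f=M$, so that $\tilde s=e^{4\ab n^2}$ at double-logarithmic (DL) accuracy.

We use light-cone components with $k^2=k^+k^--k_T^2$ and $p_1^+=p_2^-\simeq M$. When $V$ moves close to $p_1$, the exchanged quark has momentum $\ell=p_1-p_3$, with $\ell^-=-p_3^-$ and $\ell^+=p_4^+$. Hence $|t|=\ell_T^2+t_0$ up to power corrections. Only transverse bosons have a forward peak, and their amplitude is $\bar v\,\slashed\epsilon_4(\slashed\ell/\ell^2)\slashed\epsilon_3\,u$. Adding the identical backward peak gives
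\begin{equation}\label{born}
d\sigma_0=\hat\sigma\,\frac{d^2\ell_T}{\pi}\frac{\ell_T^2}{(\ell_T^2+t_0)^2},\qquad
\sigma_0=\hat\sigma\,(2L-1+c).
\end{equation}
In terms of the chiral quark couplings,
\begin{equation}
\hat\sigma_{ZZ}=\frac{g_L^4+g_R^4}{16\pi N_cM^2},\qquad
\hat\sigma_{WZ}=\frac{g_W^2(g_{L,q}^2+g_{L,q'}^2)}{16\pi N_cM^2}.
\end{equation}
The constant $c$ is the wide-angle remainder of the Born cross section. For $ZZ$ it is $-1$.

\subsection{The hard function}
At every angle the hard function obeys
\begin{equation}
\frac{d}{d\ln\mu^2}\ln\frac{d\mathcal H}{dt}=\Gamma\ln\frac{M^2}{\mu^2}+\gamma,\qquad
\Gamma=2\ab+\dots,\quad\gamma=-3\ab+\dots,
\end{equation}
where $\Gamma$ is the cusp anomalous dimension. The squared quark form factor $|C_V(Q^2,\mu)|^2$ obeys the same equation with $M\to Q$. We write the evolution factor as
\begin{equation}
U(Q^2;\mu_1^2,\mu_2^2)=\exp\int_{\mu_1^2}^{\mu_2^2}\frac{d\mu^2}{\mu^2}
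\Big[\Gamma(\alpha_s(\mu))\ln\frac{Q^2}{\mu^2}+\gamma(\alpha_s(\mu))\Big].
\end{equation}

To find the boundary condition we use quark Reggeization at leading logarithmic accuracy~\cite{FS,BF,MSSV}. For $M^2\to\infty$ at fixed $t$ and masses, the $k$-loop amplitude contains at most $k$ powers of $\ln M^2$. The highest powers sum to
\begin{equation}\label{regge}
\mathcal M_0\,e^{\delta(t)\ln M^2},\qquad
\delta(t)=\ab\Big(\frac1\epsilon-\ln\frac{|t|}{\mu^2}\Big)+\mathcal O(\epsilon),
\end{equation}
where $\mathcal M_0$ is the Born amplitude and $d=4-2\epsilon$. The trajectory does not depend on the particles attached at the vertices. Infrared subtraction removes the pole, so at $\mu^2=|t|$ the $k$-loop term has at most $k-1$ powers of $\ln M^2$.

For $|t|\gtrsim m^2$ this removes all logarithms at one loop, because the exclusive amplitude is smooth as $m^2/|t|\to0$. The boundary condition at $\mu^2=|t|$ is then the Born term, up to relative corrections $\alpha_s(\alpha_s\ln)^k$.

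For $|t|\ll m^2$ logarithms of $m^2/|t|$ remain, and a further factorization is needed. In the rest frame of $V$, the incoming and exchanged quarks are energetic and back to back, with $p_1^+p_3^-=m_1^2$. Their virtualities are much smaller than $m_1^2$. The current therefore matches onto the Drell-Yan operator of SCET with coefficient $C_V(m_1^2)$, and operators with additional transverse fields are suppressed by $\sqrt{|t|}/m$. The same holds at the $Z$ vertex.

A line of virtuality $M^2$ joining the two vertices would remove the forward peak, so there is no further hard coefficient. The collinear matrix elements of the incoming partons are scaleless, and these partons decouple into Wilson lines $Y_1$ and $Y_2$. Thus
\begin{equation}\label{fact}
\mathcal M=\mathcal M_0\,C_V(m_1^2,\mu)\,C_V(m_2^2,\mu)\,
\mathcal F\Big(\frac{|t|}{t_0},\frac{|t|}{\mu^2}\Big).
\end{equation}
Here $\mathcal F$ is the Fourier transform of $\langle0|T\,[Y_2^\dagger q](x)\,[\bar qY_1](0)|0\rangle$ at momentum $\ell$, normalized to its tree value. Wilson lines are invariant under rescaling of their directions, so $\mathcal F$ depends on $\ell^\pm$ only through $\ell^+\ell^-=-t_0$.

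In Eq.~(\ref{fact}), $M$ enters the corrections only through $|t|/t_0$. At $\mu^2=|t|$ this is the only ratio on which $\mathcal F$ depends. Equation~(\ref{regge}) then implies that its $k$-loop term has at most $k-1$ large logarithms. The remaining logarithms are summed by evolving each $C_V$ from $m_i^2$ to $|t|$. Combining the two ranges of $t$, we obtain
\begin{equation}\label{hard}
\boxed{\;\frac{d\mathcal H(\mu)}{dt}=\frac{d\sigma_0}{dt}\,R(t)\,U(M^2;|t|,\mu^2)
\prod_{i=1}^2U\big(m_i^2;\max(m_i^2,|t|),|t|\big).\;}
\end{equation}
In the backward hemisphere $|t|$ is replaced by $|u|$. The $k$-loop coefficient of $R=1+\mathcal O(\alpha_s)$ has at most $k-1$ large logarithms. With the two-loop $\Gamma$ and running coupling and the one-loop $\gamma$, Eq.~(\ref{hard}) is therefore accurate to next-to-leading logarithms (NLL) at all angles.

\subsection{Emission of one soft gluon}
Equation~(\ref{std}) assumes that a soft gluon couples only to the incoming partons. We now drop this assumption and require only $k^\pm\ll M$. Let $\ell_1=p_1-p_3$, $\ell_2=\ell_1-k$ and $\Pi_i=\slashed\ell_i/\ell_i^2$. The three diagrams with a forward peak replace the Born propagator by $g_sT^A\epsilon^*_\mu J^\mu$, where
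\begin{equation}\label{current}
J^\mu=-\frac{p_1^\mu}{p_1\cdot k}\,\Pi_2+\Pi_2\gamma^\mu\Pi_1+\frac{p_2^\mu}{p_2\cdot k}\,\Pi_1,
\qquad k_\mu J^\mu=0.
\end{equation}
This is the Fadin-Sherman vertex~\cite{FS}, with the longitudinal parts of the propagators retained. We define $a=Mk^+/m_2^2$ and $b=Mk^-/m_1^2$, and use units with $t_0=1$. Then
\begin{equation}
k_T^2=ab,\qquad D_1\equiv-\ell_1^2=\ell_{1T}^2+1+a,\qquad D_2\equiv-\ell_2^2=\ell_{2T}^2+1+b.
\end{equation}
The transverse-momentum parts of $p_3^-$ and $p_4^+$ give relative corrections of order $k^\pm/M$ or $|t|/M^2$, which we neglect.

The current stands between spinors annihilated by $\slashed p_2$ and $\slashed p_1$. In the gauge $\epsilon\cdot p_2=0$ it reduces to one transverse Dirac matrix $\slashed j$. We write transverse vectors as complex numbers, so that $\slashed A\slashed B\slashed C$ corresponds to $-A\bar BC$. For a real polarization vector $\epsilon$, and with Euclidean scalar products,
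\begin{align}
j&=\frac{2\epsilon\cdot k}{|k|^2}\frac{\ell_2}{D_2}
+\frac{-\ell_2\bar\epsilon\,\ell_1+\epsilon+2(\epsilon\cdot k)\ell_1/a}{D_1D_2}
=\frac1{D_1D_2}\Big(\frac{\epsilon}{k}\,j_++\frac{\bar\epsilon}{\bar k}\,j_-\Big),\nonumber\\
j_+&=(D_1-1)\ell_2+(1+b)\ell_1,\qquad j_-=(D_2-1)\ell_1+(1+a)\ell_2 .
\end{align}
Summing over $\epsilon=1,i$ gives
\begin{equation}\label{real}
d\sigma_1=2\ab\,\hat\sigma\,\frac{da}a\frac{db}b\frac{d^2\ell_T}{\pi}\,w,\qquad
w=\frac{|j_+|^2+|j_-|^2}{2D_1^2D_2^2}.
\end{equation}
Using $2\ell_1\cdot\ell_2=D_1+D_2-1-(1+a)(1+b)$, we find
\begin{equation}
\frac{|j_+|^2}{D_1^2D_2^2}=\frac1{D_2}+\frac{b-1}{D_1D_2}-\frac{b}{D_1^2D_2}-\frac{a(1+b)^2}{D_1D_2^2}.
\end{equation}
The term with $j_-$ follows from $1\leftrightarrow2$, $a\leftrightarrow b$.

Equation~(\ref{std}) replaces $w$ by the Born weight $\ell_T^2/(\ell_T^2+1)^2$. Let $K(a,b)$ be the integral of the difference over $d^2\ell_T/\pi$, which converges. With a Feynman parameter $\zeta$ the denominator factorizes,
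\begin{equation}
\Delta=\zeta(1+a)+\bar\zeta(1+b)+\zeta\bar\zeta ab=(1+\zeta a)(1+\bar\zeta b),\qquad\bar\zeta=1-\zeta,
\end{equation}
and we obtain
\begin{align}\label{K}
K(a,b)={}&1-\frac12\ln(1+h)+\frac{a+b-2}{2}\,\frac{\ln(1+h)}{h}\nonumber\\
&-\frac b2\big[1+(1+a)^2\big]B(a,b)-\frac a2\big[1+(1+b)^2\big]B(b,a),
\end{align}
where $h=a+b+ab$ and
\begin{equation}
B(a,b)=\int_0^1\frac{\zeta\,d\zeta}{\Delta^2}
=\frac1{h^2}\Big[b-\frac a{1+a}+(a-b+ab)\frac{\ln(1+h)}h\Big].
\end{equation}
Since $K(a,0)=K(0,b)=0$, the difference has no soft or collinear singularity. The virtual corrections and counterterms are already contained in Eq.~(\ref{std}). With $1-z=(k^++k^-)/M$, the NLO coefficient function is therefore
\begin{equation}\label{nlo}
\boxed{\;\tilde C(N)=\tilde C_{\rm std}(N)+2\ab\hat\sigma\,\mathcal K,\qquad
\mathcal K=\int_0^\infty\frac{da}a\frac{db}b\,e^{-\nu_2a-\nu_1b}K(a,b),\;}
\end{equation}
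with $\nu_i=Nm_i^2/M^2$. It holds for any $\nu_i$, up to terms suppressed by $1/N$ or $m^2/M^2$.

Equation~(\ref{K}) has the limits
\begin{equation}\label{Klim}
K\to\begin{cases}
-ab/3,&a,b\ll1,\\
-\frac12\big[1-(1+b)^{-2}\big]\ln a+\mathcal O(1),&a\to\infty\ \text{at fixed }b,\\
-\frac12\ln(ab)+o(1),&a,b\gg1.
\end{cases}
\end{equation}
For $\nu_i\ll1$ we use $\int_0^\infty(db/b)[1-(1+b)^{-2}]e^{-\nu b}\to1-\gamma_E-\ln\nu$. This gives
\begin{equation}\label{Kint}
2\mathcal K=-\frac{2}{3\nu_1\nu_2}+\dots\quad(\nu_i\gg1),\qquad
2\mathcal K=-Y^3-Y^2+\mathcal O(Y)\quad(\nu_i\ll1).
\end{equation}
The expansion parameter behind Eq.~(\ref{std}) is thus $M^2/(Nm^2)$. When it is large, the omitted term has as many logarithms as the terms that are kept.

\subsection{Joint resummation}
We now sum the terms $\alpha_s^kL^in^j$ with $i+j=2k+1$ in $\tilde C/\hat\sigma$. The derivation uses the standard DL methods of eikonal factorization and ladder ordering, at fixed coupling. Let $y^\pm=\ln(M/k^\pm)$ and $x=\ln(M^2/\ell_T^2)$, with $0<x<2L$. At this accuracy the weight $z^N$ restricts real partons to the window $y^\pm>n$.

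\emph{Eikonal gluons.} The weight $w$ reduces to the Born weight if $k_T\ll\ell_T$, $a\ll1$ or $b\ll1$. This is the region
\begin{equation}
\mathcal E(x)=\{y^++y^->x\}\cup\{y^+>L\}\cup\{y^->L\},
\end{equation}
in which real gluons have density $2\ab\,dy^+dy^-$.

Virtual gluons have the opposite density in the same region. The box diagram leaves the exchanged propagator intact when $k_T^2$, $k^+p_3^-$ and $k^-p_4^+$ are all below $\ell_T^2$. The vertex correction at $V$ covers $k^-<p_3^-$, $k^+p_3^->\ell_T^2$, and that at $Z$ covers the mirror image. The union of these regions is $\mathcal E$. The part of the quadrant $y^\pm>0$ outside $\mathcal E$ has area $\varphi_L/(2\ab)$, where
\begin{equation}\label{phi}
\varphi_L(x)=\ab\big[x^2-2(x-L)_+^2\big].
\end{equation}
This agrees with the DL exponent of Eq.~(\ref{hard}).

\emph{Rungs.} For $a,b\gg1$ and transverse propagators, Eq.~(\ref{real}) gives $w=\frac12(1/\ell_{1T}^2+1/\ell_{2T}^2)$. Outside $\mathcal E$ this is logarithmic when one of the $\ell_{iT}$ is much smaller than $k_T$. Such a gluon is a ladder rung. It has weight $\ab\,dy^+$ and adds one integration over $x$.

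For $x<2n$ the whole window lies in $\mathcal E$. There are no rungs, and Eq.~(\ref{std}) gives the weight $e^{4\ab n^2+\varphi_L(x)}$. For $x>2n$ we separate the gluons outside the window from those inside it.

\emph{Outside the window.} These gluons are virtual. For $x>2n$ they occupy two disjoint strips of $\mathcal E$, with $y^+<n$ and $y^-<n$. In the multi-Regge amplitude, each rapidity interval is dressed by the trajectory of the momentum flowing through it~\cite{BF}. A virtual gluon between two rungs then has a smaller $k_T$ than both. Its $k^+$ is below that of one rung and its $k^-$ is below that of the other, so it lies inside the window.

The strips therefore belong to the two end intervals. A gluon with $y^+<n$ has more plus momentum than every real parton and exchanged line, and it dresses the $V$ vertex just as it does in the amplitude without radiation. The $\overline{\rm MS}$ counterterm at $\mu_f=M$ subtracts the strip $0<y^+<n$, $k_T<M$. What remains is the part of that strip outside $\mathcal E$. It exponentiates to $e^{E(x)}$, with
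\begin{equation}\label{E}
E(x)=2\ab\int_0^ndy\,\min(x,L+y)
=\ab\big[2nL+n^2-(L+n-x)_+^2+(L-x)_+^2\big].
\end{equation}
The $Z$ vertex gives the same factor. Recoil against real eikonal gluons does not change $E$. Either $k_T\ll\ell_T$, or $y^->L$ and both momenta correspond to $x>L+n$, where $E$ is constant.

\emph{Inside the window.} Here the sum over states is inclusive, so real and virtual eikonal gluons cancel. For non-singlet quark-antiquark exchange of even signature, only the ladder remains~\cite{KL,BL}. The odd-signature part differs from it by terms of relative order $1/N_c^2$, which start at $\alpha_s^2$~\cite{KL}. We neglect that difference.

A ladder with $j$ rungs has exchanged quarks $x_0,\dots,x_j$ and gluons $y_1^\pm,\dots,y_j^\pm$. The bosons supply $y_0^-=y_{j+1}^+=L$. Each gluon balances the larger adjacent transverse momentum, and each propagator must be transverse:
\begin{equation}
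y_i^++y_i^-=\min(x_{i-1},x_i),\qquad x_i<y_i^-+y_{i+1}^+,\qquad y_i^\pm>n .
\end{equation}
For $0\le i<j$ set $r_i=y_{i+1}^+-n$ and $s_i=x_i-y_{i+1}^+-n$. Also set $\xi=x_0-2n=r_0+s_0$ and $\xi'=x_j-2n$. The measure becomes $d\xi'\prod_i\ab\,dr_ids_i$, and the conditions become
\begin{equation}\label{order}
0<r_0<\dots<r_{j-1}<\min(\xi',Y),\qquad Y>s_0>\dots>s_{j-1}>(\xi'-Y)_+ .
\end{equation}
At fixed $\xi$, $\xi'$ and $r_0=(\xi-Y)_++r$, the other $j-1$ points fill the volume $[(A-r)(A'-r)]^{j-1}/[(j-1)!]^2$, where
\begin{equation}
A=\min(\xi',Y)-(\xi-Y)_+,\qquad A'=\min(\xi,Y)-(\xi'-Y)_+ .
\end{equation}
The sum over $j$ is a modified Bessel function,
\begin{equation}\label{G}
G(\xi,\xi')=\delta(\xi-\xi')+\ab\int_0^{(\min(A,A'))_+}dr\;I_0\Big(2\sqrt{\ab(A-r)(A'-r)}\Big).
\end{equation}
Combining the two ranges of $x$, we arrive at
\begin{equation}\label{joint}
\boxed{\;\frac{\tilde C_{\rm DL}}{\hat\sigma}=e^{4\ab n^2}\!\int_0^{2\min(n,L)}\!\!dx\,e^{\varphi_L(x)}
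+\int_0^{2Y}\!d\xi\int_0^{2Y}\!d\xi'\,e^{E(\xi+2n)}\,G(\xi,\xi')\,e^{E(\xi'+2n)}.\;}
\end{equation}
For $n\ge L$ the second term is absent, and the result is exact in colour.

\section{Analytic Results}\label{s3}
\subsection{Scale setting and the hard function}
For $|t|>m^2$, Eq.~(\ref{hard}) amounts to choosing $\mu_h^2=|t|$. The range $t_0<|t|<m^2$ carries half of the Born logarithm, and there no single hard scale removes the logarithms. The lowest scale is $\sqrt{t_0}$, about 4~GeV for $ZZ$ at $M=2$~TeV. Perturbation theory requires it to stay well above $\Lambda_{\rm QCD}$.

Let $\Phi$ be the logarithm of the product of $U$ factors at $\mu=M$. We now write $x=\ln(M^2/|t|)$, evaluate $\alpha_s$ at $M$, and define $\bb=\beta_0\alpha_s/4\pi$ with $\beta_0=11-2n_f/3$. The terms needed for the two highest towers are
\begin{equation}
\Phi=\begin{cases}
\ab\big(x^2-3x+\frac23\bb x^3\big),&x<L,\\[2pt]
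\ab\big[2L^2-y^2-3y+\bb\big(2L^3-2Ly^2+\frac23y^3\big)\big],&y=2L-x<L.
\end{cases}
\end{equation}
As a check, $\ab(x^2-3x)$ reproduces the small-angle logarithms of the one-loop hard coefficient for $q\bar q\to\gamma\gamma$~\cite{Catani}.

To integrate over angles we write the weight in Eq.~(\ref{born}) as $1/|t|-t_0/t^2$. The second term contributes $-e^{2\ab L^2}$, and the wide-angle region contributes $c$. The terms $-3\ab x$ and $-3\ab y$ integrate to $-\frac32(e^{2\ab L^2}-1)$. Hence
\begin{align}\label{towers}
\frac{\mathcal H}{\hat\sigma}={}&\frac12\sqrt{\frac\pi\ab}\Big[{\rm erfi}(\sqrt\ab L)+e^{2\ab L^2}{\rm erf}(\sqrt\ab L)\Big]
+c+\frac32-\frac52e^{2\ab L^2}\nonumber\\
&+\ab\bb\int_0^Ldy\Big[\frac23y^3e^{\ab y^2}+\Big(2L^3-2Ly^2+\frac23y^3\Big)e^{\ab(2L^2-y^2)}\Big],
\end{align}
up to terms $\alpha_s^kL^{2k-1}$ with $k\ge1$. We denote $\hat\sigma$ times the first term by $\mathcal H_{\rm DL}$. The expansion is
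\begin{align}\label{Hexp}
\frac{\mathcal H}{\hat\sigma}={}&2L-1+c+\ab(2L^3-5L^2)
+\ab\Big[\frac{23}{15}\ab L^5+\Big(\frac53\bb-5\ab\Big)L^4\Big]\nonumber\\
&+\ab^2\Big[\frac{13}{15}\ab L^7+\Big(\frac{41}{15}\bb-\frac{10}3\ab\Big)L^6\Big]+\dots
\end{align}
These corrections are the same for $\wz$ and $ZZ$. The three-loop terms lie beyond the hard functions used at NNLO+NNLL. The two-loop terms are a prediction for the large-$M$ limit of Ref.~\cite{GMT}; we have not carried out that comparison.

For $ZZ$ with $\alpha_s=0.1$, the parameter $\ab L^2$ is about $0.5$ at $M=1$~TeV and $0.8$ at 2~TeV.

\subsection{Invariant mass distribution}
At $M=1$~TeV, Eq.~(\ref{std}) requires $N\gg120$ for $ZZ$. Such moments matter only very close to the hadronic endpoint, so the range relevant at the LHC is $n<L$.

To expand Eq.~(\ref{joint}) we use the identity
\begin{equation}
2E(\xi+2n)=4\ab n^2+\varphi_L(\xi+2n)-\varphi_Y(\xi).
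\end{equation}
We also need two integrals of $G$. Its one-rung term integrates over $\xi'$ to $\ab Y\min(\xi,2Y-\xi)$. Integrating Eq.~(\ref{order}) first over $\xi'$ gives a factor $Y-r_{j-1}+s_{j-1}$, so that
\begin{equation}\label{Gint}
\int d\xi\,d\xi'\,G=\sum_{j\ge0}\frac{2\ab^jY^{2j+1}}{j!\,(j+1)!}=\frac2{\sqrt\ab}\,I_1(2\sqrt\ab\,Y).
\end{equation}
With $Y'=(L-2n)_+$, the result is
\begin{align}\label{Cexp}
\frac{\tilde C_{\rm DL}}{\hat\sigma}=e^{4\ab n^2}\Big\{&2L+\ab\,(2L^3-Y^3)\nonumber\\
&+\ab^2\Big[\frac{23}{15}L^5-\frac{22}{15}Y^5-4nY^4-2n^2Y^3+\frac16YY'^4-\frac1{15}Y'^5\Big]+\dots\Big\}.
\end{align}
Every term containing $Y$ or $Y'$ is absent from Eq.~(\ref{std}), even with the exact hard function.

These results pass four checks.
\begin{enumerate}
\item The term $-\ab Y^3$ agrees with the explicit NLO result in Eq.~(\ref{Kint}).
\item For $n\ge L$, Eq.~(\ref{joint}) equals $e^{4\ab n^2}\mathcal H_{\rm DL}$, which was derived from the renormalization group.
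\item For $n=0$ it reduces to Eq.~(\ref{Gint}) with $Y=L$. This is the function found for $\gamma^*\gamma^*$ scattering in Ref.~\cite{BL}, with the known intercept $\sqrt{2\alpha_sC_F/\pi}$.
\item The coefficient of $\ln a$ in Eq.~(\ref{Klim}) is $\frac12(1+\eta^2)-1$, with $\eta=p_3^-/(p_3^-+k^-)$. This is the relative difference between the full and eikonal splitting functions of the exchanged quark.
\end{enumerate}

Table~\ref{tab} compares the leading mass logarithms for $n\ll L$. Matching to NLO or NNLO repairs the first one or two orders, but not the higher ones.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $k=0$ & $k=1$ & $k=2$ & $k=3$\\
\hline
Eq.~(\ref{std}) with the all-order hard function & 1 & 1 & $23/30$ & $13/30$\\
Joint resummation, Eq.~(\ref{joint}) & 1 & $1/2$ & $1/12$ & $1/144$\\
\hline
\end{tabular}
\end{center}
\caption{Coefficients of $(\ab L^2)^k$ in $\tilde C/(2L\hat\sigma)$ for $n\ll L$.}\label{tab}
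\end{table}

The three results combine without double counting as
\begin{equation}\label{match}
\tilde C_{\rm res}=\mathcal H\,\tilde s+\ab\hat\sigma\,(2\mathcal K+Y^3)
+\tilde C_{\rm DL}-e^{4\ab n^2}\mathcal H_{\rm DL}.
\end{equation}
Here $\tilde s$ is the NNLL soft factor, and $\mathcal H$ is given by Eq.~(\ref{hard}) with $R$ fixed by the known loop amplitudes. The fixed-order result minus the expansion of Eq.~(\ref{match}) is then added as usual. The DL terms need no Mellin inversion, because at that accuracy they equal the integral of $C(z)$ over $1-z<e^{-n}$.

For $N\gg M^2/m^2$, Eq.~(\ref{match}) is NNLL in $N$ and NLL in $M/m$. For smaller $N$ it contains the complete leading-power NLO term, but beyond NLO it controls only the leading tower, at leading colour. Equation~(\ref{Hexp}) shows that the next tower is sizable, so it is not yet a precision prediction in that range.

We have not treated flavour-singlet gluon exchange, as in $qq'\to VZqq'$. It starts at $\alpha_s^2$ and, for $N\ll M^2/m^2$, is enhanced by a power of $M/m$. It must be added separately, as must the gluon-initiated channels and the electroweak corrections~\cite{tails}. We have not evaluated hadronic cross sections.

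\section{Conclusion}\label{s4}
We have extended the threshold resummation for $\wz$ and $ZZ$ production to large invariant mass. The mass logarithms in the hard function are resummed at NLL, which fixes its two highest terms at three loops. The usual factorization fails at leading power for $N\lesssim M^2/m^2$, and we have obtained the missing NLO term in closed form. In the non-singlet channel at leading colour, the threshold and mass double logarithms sum to two vertex factors joined by a Bessel-function ladder. This result contains the DL limit of the usual threshold formula and the inclusive quark ladder as its two limiting cases.

\end{document}
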